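# The dynamics forced by a homoclinic horseshoe orbit, by tightening one arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendoza described the Handel–Miller core of three infinite families of homoclinic horseshoe orbits by explicit pruning regions. We give a direct proof. We iterate one arc and pull each new fold back until it catches on a puncture. The discarded part is exactly the pruning region. The proof also shows that the semiconjugacy is at most two-to-one, and determines its image.

## 1. Introduction

### Known results

Pruning was proposed by Cvitanović, Gunaratne and Procaccia [CGP] and made rigorous by de Carvalho [dC]. Decorations were introduced by de Carvalho and Hall [dCH]. Collins [Co] computes forced dynamics algorithmically, one orbit at a time.

Mendoza's main theorem [M, Theorem 2] treats the maximal, P-list and star decorations. It says that the core equals the set of orbits avoiding a pruning region, up to a finite-to-one semiconjugacy that is injective on non-boundary periodic points. His proof, the only one I know, uses:

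- a differentiable pruning theorem, which is sketched there and deferred to another paper;
- a limiting analysis of the bigons of the pruned diffeomorphisms;
- a general no-bigon criterion [M, Theorem 1], which rests on Grines's laminations and on the isotopy theorem for pseudo-geodesic laminations.

The verification for stars is omitted in [M].

### Notation

Let $\sigma$ be the shift on $\Sigma_2=\{0,1\}^{\mathbb Z}$. The *future*, *past* and *depth* of $s\in\Sigma_2$ are
$$x(s)=s_0s_1\cdots,\qquad y(s)=s_{-1}s_{-2}\cdots,\qquad u(s)=s_{-2}s_{-3}\cdots .$$
A word $v$ is *even* or *odd* according to its number of 1s, and $\hat v$ is its reverse.

We identify one-sided sequences with points of the middle-thirds Cantor set, using itineraries under $x\mapsto3\min(x,1-x)$. This gives the unimodal order: the even one of $v0,v1$ is the smaller, and prefixing an odd word reverses order. We write $vC$ for the midpoint of the gap between $v010^\infty$ and $v110^\infty$.

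Fix a word $w=w_1\cdots w_M$, the *decoration* of the homoclinic orbit ${}^\infty01{*}w{*}10^\infty$. Its core $h:\mathcal C\to\mathcal C$ is recalled in §2. Mendoza's regions have the form
$$\mathcal P=\bigcup_{i=1}^rD_i,\qquad D_i=\{s:\ x(s)>\kappa_i,\ u(s)>\tau_i\},$$
with $\kappa_1<\dots<\kappa_r$ and periodic $\tau_1>\dots>\tau_r$.

For $q=m/n\in(0,\frac12)$ in lowest terms, Hall's word $c_q$ [H] has positions $0,\dots,n$. Its 1s are at $0$, at $n$, and at $\lfloor k/q\rfloor,\lfloor k/q\rfloor+1$ for $0<k<m$. It is a palindrome of the form $10v01$, where $v$ is a concatenation of blocks $0$ and $11$. The three families are as follows.

**Maximal.** Each of $(w0)^\infty$ and $(w1)^\infty$ is at least as large as all its shifts. Let $\varepsilon$ make $w\varepsilon$ even, and put $\varepsilon'=1-\varepsilon$. Then $r=1$, $\kappa_1=w\varepsilon10^\infty$ and $\tau_1=(\hat w\varepsilon')^\infty$.

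**P-list.** Here $w=c_{q_1}0\cdots0c_{q_\nu}$ with distinct $q_k$. Put $q_0=q_{\nu+1}=0$. An index $k\in\{1,\dots,\nu+1\}$ is *limiting* if no other index $l$ has $q_{l-1}\le q_{k-1}$ and $q_l\le q_k$. The P-list condition is that the limiting indices $1=k_1<\dots<k_{r+1}=\nu+1$ satisfy $q_{k_1}>\dots>q_{k_{r+1}}$. Then
$$B_i=c_{q_{k_i}}0\cdots0c_{q_{k_{i+1}-1}},\qquad \kappa_i=B_i0\cdots0B_r010^\infty,\qquad \tau_i=(\hat B_i1)^\infty .$$

**Star.** Here $c_q=10w01$, $r=1$, $\kappa_1=w010^\infty$ and $\tau_1=1^\infty$.

### Statement

Let $T_i$ be the periodic point of depth $\tau_i$. Put
$$X=\Sigma_2\setminus\bigcup_{n\in\mathbb Z}\sigma^n\mathcal P,\qquad X'=\{s\in X:\ \text{no tail of }y(s)\text{ equals any }\tau_i\}.$$
A *boundary point* of $\mathcal C$ is an end of an arc, in a leaf of either lamination, whose interior misses $\mathcal C$.

**Theorem.** *Let $w$ be a maximal, P-list or star decoration. There is a continuous map $\iota:\mathcal C\to X$ with $\iota h=\sigma\iota$ such that:*

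1. *$\iota$ is at most two-to-one, and both points of a two-point fibre are boundary points. In particular, $\iota$ is injective on non-boundary points.*
2. *Only finitely many periodic points have two preimages.*
3. *The image is $X'$. This is a subshift of finite type containing every periodic orbit of $X$ except those of $T_1,\dots,T_r$.*

This is Mendoza's theorem, with his regions. What is new is the proof, the bound two, and the exact image. The orbits $T_i$ are also absent from his basic set, since his surgery turns them into sources. In §5 we show that one cannot demand a semiconjugacy onto all of $X$.

We need none of the three ingredients listed above, and we do not reprove them. From Handel–Miller theory we use only the construction that defines $\mathcal C$.

## 2. Coding the core

### The surface and its core

Let $D$ be the square $Q=[0,1]^2$ together with a left cap $L$ and a right cap $R$. The horseshoe $F$ is a diffeomorphism of the sphere which on $Q$ satisfies
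$$F(x,y)=(3x,\,y/3)\ \text{ for }x\le\tfrac13,\qquad F(x,y)=(3-3x,\,1-y/3)\ \text{ for }x\ge\tfrac23 .$$
It folds the middle strip into $R$ and maps both caps into $L$. It has a sink in $L$ and a source outside $D$. The point with code $s$ is $(x(s),y(s))$.

Put $p_0=(wC,C)$ and $p_j=F^j(p_0)$. Thus $p_0$ is the centre of the wandering rectangle with corners ${}^\infty01{*}\cdot w{*}10^\infty$. Delete the source, the sink, and the orbit of a small disc about $p_0$. We call these holes the *punctures* $p_j$. Then cut along an invariant arc from source to sink that meets $D$ only in $L$.

The result is a punctured strip $S$ on which $F$ is endperiodic. This is the model of [M, §2.2]. There the homoclinic orbit is moved off the invariant manifolds of $0^\infty$ by splitting them open. In the horseshoe, the required gaps are already present.

Thicken $L$ to a disc $U$ with $U\cap D=L$. After a small isotopy, the arcs $J^+=\partial U$ and $J^-=\partial D$ of $S$ are junctures for the attracting and repelling ends. Give $S$ a standard hyperbolic metric, and let $J_n^\pm$ be the geodesic arc homotopic to $F^n(J^\pm)$ rel ends. The Handel–Miller construction [CCF] gives the following.

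- The $J_n^+$ are pairwise disjoint and leave every compact set as $n\to+\infty$. The same holds for the $J_n^-$ as $n\to-\infty$.
- As $n\to+\infty$, the arcs $J_n^-$ accumulate on a geodesic lamination $\Lambda_+$ disjoint from them. Likewise the arcs $J^+_{-n}$ accumulate on $\Lambda_-$. The two laminations are transverse.
- A lift of $F$ extends to the boundary circle of the universal cover. Through this extension it permutes lifted arcs and leaves, preserving crossing and separation.

The *core* is the compact set $\mathcal C=\Lambda_+\cap\Lambda_-$, and $h$ is induced by this action on pairs of leaves.

### Strands

An arc with ends in $U$ is *taut* if no lift of it crosses a lift of $J^+$ twice. Its *strands* are its pieces outside $U$. The *type* of a strand is its homotopy class with ends sliding on $J^+$. Equivalently, it is the deck orbit of the pair of lifts of $J^+$ that the strand joins. Homotopic taut arcs have the same list of types.

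The *children* of a strand $a$ are the strands obtained by pulling $F(a)$ taut. No deck transformation exchanges two lifts of $J^+$, so the children of two strands of the same type correspond canonically.

Form a graph whose vertices are the types occurring in the $J_n^-$, $n\ge0$. It has one edge for each child, running from the parent's type to the child's type. The graph is finite, because these strands are disjoint essential arcs in a compact subsurface. Let $\Omega$ be its space of bi-infinite paths.

The next lemma is a weak form of the Markov coding in [CCF, §9]. We prove it directly.

**Lemma 1.** *There is a surjective semiconjugacy $\pi:\mathcal C\to\Omega$ with properties 1 and 2 of the Theorem.*

*Proof.* Work in the universal cover. Call the lifts of $J^+_{-n}$ *$n$-walls*, and define $n$-strands using $J^+_{-n}$ in place of $J^+$. A lift of $F^n$ matches the $(n+1)$-strands inside an $n$-strand with the children of a type.

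There are finitely many types, so the $0$-strands of the $J_m^-$ have bounded length. The $0$-strands of $\Lambda_+$ are their limits. They are therefore compact, and their types are vertices. A point $z\in\mathcal C$ lies in a nested sequence of $n$-strands of its $\Lambda_+$-leaf, $n\in\mathbb Z$, and this sequence defines a path $\pi(z)$. The map $\pi$ is equivariant. It is continuous because $z$ lies on no wall.

Conversely, a path determines nested pairs of $n$-walls $W_n,W_n'$, up to a deck transformation. For $n\le0$, the pair is crossed by a lift of some $J_m^-$ with $m\ge|n|$. These lifts all cross the compact arc $W_0$. So, as $n\to-\infty$, a subsequence converges to a leaf $\alpha$ of $\Lambda_+$ crossing every $W_n$ and $W_n'$. These walls leave every compact set as $n\to-\infty$, so their visual diameters tend to zero. Hence $\alpha$ is unique, and depends only on the past of the path.

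As $n\to+\infty$, the strands between $W_n$ and $W_n'$ decrease to a possibly degenerate segment $[z,z']\subset\alpha$. Its ends are limits of walls, so they lie on leaves $\mu,\mu'$ of $\Lambda_-$. If a leaf of $\Lambda_-$ crossed its interior, so would an $n$-wall with $n$ large. This is impossible inside an $n$-strand. Thus the fibre is $\{z,z'\}$, which proves surjectivity and property 1.

Now suppose that the path is periodic and $z\ne z'$. Some lift $g$ of a positive power of $F$ preserves $\mu$, $\mu'$, $\alpha$ and each side of $\alpha$. Suppose a leaf of $\Lambda_+$ crosses $W_0$ and $W_0'$ on a given side of $\alpha$. Then so does a lift $c$ of some $J_m^-$.

The arc $c$ crosses $\mu$ and $\mu'$, since each separates $W_0$ from $W_0'$. So do the arcs $g^{-j}c$, which leave every compact set as $j\to\infty$. Therefore $\mu$ and $\mu'$ share their endpoint on that side. This cannot happen on both sides.

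So the $0$-strand through $z$ is outermost among the strands of $\Lambda_+$ of its type. There are finitely many such strands in $S$. Each determines the past of a path, and hence at most one periodic path. ∎

It remains to show that $\Omega$ is conjugate to $X'$.

## 3. Tightening the arc

For $0\le j\le M$, the puncture
$$p_j=(w_{j+1}\cdots w_MC,\ y_j),\qquad y_j=w_j\cdots w_1C,$$
lies in the vertical strip $V_j\subset Q$ over a gap of the Cantor set. These gaps are distinct. Put $V_{M+1}=R$, which contains $p_{M+1}$. Later punctures lie in $L$, and earlier ones lie outside $D$.

In each family, $\kappa_i$ is the left edge of a strip $V_{j(i)}$, with $j(1)=0$. Put $j(r+1)=M+1$, and $\delta_i=y_{j(i)-1}$ for $2\le i\le r+1$. Define
$$X^-=\{s:\ \sigma^ns\notin\mathcal P\text{ for all }n\le0\},\qquad I(y)=\{x:\ (x,y)\in X^-\}.$$
We use three facts about words, all proved in §4. The first is de Carvalho's pruning condition on stable sides.

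- **(A)** If $x(s)=\kappa_i$ and $u(s)>\tau_i$, then $\sigma^ns\notin\mathcal P$ for all $n\ge1$.
- **(B)** If $u$ is eventually $0$ and $\delta_{i+1}<u<\tau_i$, then $I(u)$ does not contain both $010^\infty$ and $110^\infty$.
- **(C)** Every point of $X'$ is a limit of points of $X$ whose past is eventually $0$.

By inspection, $\tau_i=\beta_i^\infty$ for an odd word $\beta_i$, namely $\hat w\varepsilon'$, $\hat B_i1$ or $1$. Also $x(T_i)>\kappa_i$.

**Lemma 2.** *If two points outside $\mathcal P$ have futures greater than $\kappa_i$ and depths $u$ and $\beta_iu$, then $u=\tau_i$. Hence there is a constant $K$ with this property: if the past of a point of $X^-$ contains $K$ consecutive letters of $\tau_i$, then it has $\tau_i$ as a tail.*

*Proof.* We have $u\le\tau_i$ and $\beta_iu\le\beta_i\tau_i$. Since $\beta_i$ is odd, the second inequality gives $u\ge\tau_i$. A sufficiently long passage along $T_i$ supplies two such points, one period apart. ∎

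The inequality $x>\kappa_i$ is decided by the first $M+1$ letters of $x$. With Lemma 2, this shows that $X'$ is of finite type.

A *lap* is a horizontal segment in $Q$ whose ends have both coordinates in the Cantor set. Its $y$-coordinate is its *level*. A *turn* is an arc in $L$ or in some $V_j$, with both ends on the same vertical side, which becomes a non-contractible loop in $S$ when closed up along that side. A *zigzag* is an arc made alternately of laps and turns, together with initial and final arcs in $L$.

The key observation is that **$F$ maps turns to turns**, since it is a homeomorphism of $S$ taking vertical sides into vertical sides. So only new folds need attention.

**Lemma 3.** *For $n\ge0$, the arc $F^n(J^-)$ is homotopic rel ends to a zigzag $\gamma_n$ with the following properties.*

1. *It has one lap at each level $y=v0^\infty$ with $|v|=n+1$ and $I(y)\ne\emptyset$, and no other laps. The Cantor points of this lap form $I(y)\times\{y\}$.*
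2. *No forward iterate of an end of a lap lies in $\mathcal P$.*
3. *The levels joined by a turn in $V_j$ agree after their first $j+1$ letters.*

*Moreover, $\gamma_{n+1}$ is obtained from $F(\gamma_n)$ by a homotopy away from $L$.*

*Proof.* Take $\gamma_0=\partial D$. Given $\gamma_n$, apply $F$.

A lap that does not cross the middle gap maps to a lap. By (2), the ends of the image avoid $\mathcal P$. So does the whole image, because $\mathcal P$ meets each level in a right-hand ray.

A lap of level $u$ that crosses the middle gap maps to two laps, of levels $0u$ and $1u$, joined by a fold in $R$. Since $u$ is eventually $0$, we have $\tau_i<u<\tau_{i-1}$ for a unique $i$, where $\tau_0=+\infty$ and $\tau_{r+1}=-\infty$. The fold encloses $p_{j(i)}$. For $i=1$ this holds because $p_0$ has level $\frac12$. For $i>1$ it is the inequality $u<\delta_i$, which follows from (B).

If $i=r+1$, the fold is therefore a turn, and we keep it. Otherwise, the part of the two laps in $\mathcal P$ is exactly the part with $x>\kappa_i$. By (2), this part does not contain their left ends. Cut both laps at $x=\kappa_i$, and join them by a turn around $p_{j(i)}$ in $V_{j(i)}$.

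We check that this shortening sweeps across no puncture. Such a puncture would be some $p_l$ to the right of $V_{j(i)}$, with $1\le l\le M+1$ and $y_{l-1}>u>\tau_i$. Consider the two points with future $\kappa_1$ and depth $10^\infty$. Their $l$-th iterates lie on a side of $V_l$ and have depths on either side of $y_{l-1}$. One of these iterates then lies in $D_i$, contrary to (A).

Call the resulting zigzag $\gamma_{n+1}$. We removed exactly the Cantor points in $\mathcal P$, which gives (1). Each new end is covered by (A) or has future $10^\infty$, which gives (2). A new turn joins levels that differ only in their first letter, which gives (3). ∎

**Lemma 4.** *Each $\gamma_n$ is taut. Strands of the same type have the same list of $x$-intervals of laps.*

*Proof.* Lift the vertical sides of $L$ and of the $V_j$ to the universal cover of $D\cap S$. Each lift separates, so the dual graph is a tree. A zigzag crosses the same side twice in succession only at a turn, and it then crosses two different lifts. It therefore follows a reduced path in the tree.

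A reduced path repeats no edge, which gives tautness. It is also determined by its first and last edges. So the type of a strand determines the sequence of sides it crosses, and hence its lap intervals. ∎

The strands of $\gamma_{n+1}$ are thus exactly the children of the strands of $\gamma_n$.

**Lemma 5.** *$\Omega$ is conjugate to $X'$.*

*Proof.* A *lineage* is a finite sequence of laps $\ell_m\subset\gamma_m$ in which the level of $\ell_{m+1}$ is a letter $s_m$ followed by the level of $\ell_m$. The strand containing $\ell_{m+1}$ is a child of the strand containing $\ell_m$, and this defines an edge $E_m$. Every finite path of the graph occurs along some lineage.

A sequence $s$ lies in $X'$ exactly when each of its finite subwords occurs along a lineage. Necessity follows from (C) and Lemma 3(1). Sufficiency follows from Lemma 3(1), the openness of $\mathcal P$ and Lemma 2.

It now suffices to show that letters and edges determine each other within bounded windows, since this gives mutually inverse sliding block codes. Put $N=M+2$. By Lemma 3(3), all levels in one strand agree after their first $N$ letters.

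*Edges determine letters.* By Lemma 4, the edges $E_m,\dots,E_{m+N}$ determine the lap intervals of the strands involved. These intervals determine which lap of each child comes from which lap of its parent, and by which letter. So the edges determine the first $N+1$ letters of every level in the last strand. The $(N+1)$-st letter is common to all these levels, and it is $s_m$.

*Letters determine edges.* Take two lineages whose letters agree, after renumbering, from long before time $m$ through time $m$. Their laps $\ell,\ell'$ at time $m-N$ have levels $y,y'$ with a long common prefix.

We claim that $I(vy)=I(vy')$ whenever $|v|\le N+1$. All but boundedly many of the conditions defining $I(vy)$ involve $y$ alone, and these hold because $I(y)\ne\emptyset$. The same is true for $y'$. By Lemma 2, the remaining conditions use only a bounded prefix of $y$ or $y'$. This proves the claim.

So the descendants of $\ell$ and $\ell'$ match lap for lap during $N+1$ steps. The two strands at time $m$ consist entirely of such descendants, so they match too. They are homotopic to $F^N(\eta)$ and $F^N(\eta')$, for segments $\eta\subset\ell$ and $\eta'\subset\ell'$ over the same interval. The thin rectangle between $\eta$ and $\eta'$ contains no puncture, and $F^N$ maps its vertical sides into $J^+$. Hence the strands have the same type, and both lineages pass to the same child. ∎

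Lemmas 1 and 5 prove the Theorem, once (A), (B) and (C) are checked.

## 4. The three families

We first set up (C). Let $s\in X'$. To *cut at $j$ with the letter $e$* is to form ${}^\infty0\,e\,s_js_{j+1}\cdots$. We need cuts that lie in $X$ and have $j$ arbitrarily negative.

Suppose a cut *fails*, by entering $D_l$ at time $t$. Then $t>j$ and $x(\sigma^ts)>\kappa_l$. Also $\tau_l$ lies between the old and new depths at time $t$. Hence
$$\hat v\text{ is a prefix of }\tau_l,\qquad\text{where }v=s_j\cdots s_{t-2}.\tag{$*$}$$
By Lemma 2, $|v|<K$.

Call a time $t$ *high* if $x(\sigma^ts)>\kappa_1$. If the high times are bounded below, every sufficiently early cut succeeds. So we may assume that there are arbitrarily negative high times $j$.

### Maximal decorations

Write $\kappa,\tau$ for $\kappa_1,\tau_1$. Let $v$ be a proper suffix of $w$. If $v$ is not a prefix of $w$, maximality says that $w$ is larger at their first difference. If $w=vcv'$ with $c$ a letter, then $vc$ is odd. Otherwise, with $c'=1-c$, the shift $vc'\cdots$ of $(wc')^\infty$ would exceed $(wc')^\infty$. In both cases, $vC$ is smaller than every sequence beginning with $w$.

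It follows that, for either letter $e$,
$$vex\le\kappa\quad\text{whenever }x>\kappa\text{ or }x\text{ begins with }w.\tag{1}$$
Only the case $w=vev'$ needs comment. There $ve$ is odd and $x>v'C$, so $vex<wC$.

**(A)** By (1) with $x=10^\infty$, the futures at times $1,\dots,M$ are at most $\kappa$. At time $M+1$ the depth is $\hat w\varepsilon u$ or $\hat w\varepsilon'u$, with $u>\tau$. Both are less than $\hat w\varepsilon'\tau=\tau$. After that the future is $0^\infty$.

**(B)** If $\hat wC<u<\tau$, then $u=\hat w\varepsilon'u'$ with $u'>\tau$. The point with past $u$ and future $\varepsilon'10^\infty$ was therefore in $D_1$ exactly $M$ steps earlier.

**(C)** Cut at a high time $j$. If the cut fails, then $(*)$ and (1) force $v=w(\varepsilon'w)^d$ for some $d\ge0$.

If the future at $j$ begins with $w\varepsilon'w\varepsilon$, use the letter $\varepsilon'$. Then $d\ge2$ is impossible, and $d=0$ gives a time $t$ that is not high. For $d=1$, the new depth is $(\hat w\varepsilon')^20^\infty\le\tau$. So the cut succeeds.

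Otherwise use the letter $\varepsilon$. For even $d$, the new depth $(\hat w\varepsilon')^d\hat w\varepsilon0^\infty$ is less than $\tau$. For odd $d$, the future at $j$ must be $w\varepsilon'w\varepsilon'x$ with $x>\kappa$. Lemma 2 at times $j+M+1$ and $j+2M+2$ then contradicts $s\in X'$.

### P-lists

Say that a sequence has *slope* $q$ if it begins with $c_q0$ or $c_q110$. Give $10^\infty$ slope $0$. This is a special case of Hall's height [H].

**Lemma 6.** *A sequence of smaller slope is larger.*

*Proof.* The case of slope $0$ is clear. Let $0<q=m/n<q'=m'/n'$. Suppose $\lfloor k/q\rfloor\ne\lfloor k/q'\rfloor$ for some $k\le\min(m,m')$, and take the first such $k$. After an odd common prefix, $c_q$ has $0$ where $c_{q'}$ has $1$, as required.

Otherwise $m'<m$, because $\lfloor m/q'\rfloor<n$. Then $c_q$ begins with $c_{q'}10$ or $c_{q'}111$. Both exceed $c_{q'}0$ and $c_{q'}110$. ∎

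The slopes of $\kappa_i$ and $\tau_i$ are $q_{k_i}$ and $q_{k_{i+1}-1}$. The former decrease with $i$. The latter increase, because the indices are limiting. This gives the ordering of the $\kappa_i$ and $\tau_i$ stated in §1. Also
$$q_l\le q_{k_i}\ \text{ and }\ q_{l-1}\le q_{k_{i+1}-1}\quad\Longrightarrow\quad l\in\{k_i,k_{i+1}\}.\tag{2}$$
Indeed, some limiting $k$ has $q_k\le q_l$ and $q_{k-1}\le q_{l-1}$. Monotonicity forces $k\in\{k_i,k_{i+1}\}$, and distinctness then gives $l=k$.

A point of $\mathcal P$ has future and depth both beginning with $10$. So it sits at a *joint* $01e\cdot10$. In a concatenation of words $c_q$ separated by single letters, joints occur only between consecutive words. This is because the interior runs of 1s in $c_q$ have even length, and $c_q\ne101$.

**(A)** Here $s=\cdots01e\cdot B_i0\cdots0B_r010^\infty$. A later joint has future of slope $q_l$ and depth of slope $q_{l-1}$, for some $l>k_i$. If it lies in $D_a$, then Lemma 6 and (2) give $l=k_a$ or $l=k_{a+1}$. In the first case, its future equals $\kappa_a$. In the second, its depth either begins with $\hat B_a0$, or equals $\hat B_a1u(s)$ with $a=i$. Both are less than $\tau_a$. So the joint is not in $D_a$.

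**(B)** We have $\delta_2=\hat B_1C$. For $i\ge2$ we have $\delta_{i+1}=\hat B_i0\delta_i$, and $\delta_i>\tau_i$ by Lemma 6. Hence $\delta_{i+1}<u<\tau_i$ implies $u=\hat B_ieu'$ with $u'>\tau_i$. The point with past $u$ and future $110^\infty$ was in $D_i$ exactly $|B_i|$ steps earlier.

**(C)** Cut with the letter $0$ at a time $j$ whose future begins with $100$ or $1011$. Every high time has this property. Suppose the cut fails at time $t$ in $D_l$. The word $v$ in $(*)$ is odd, since otherwise the cut could not increase the depth.

We claim that $v$ is not a suffix of $B_l$. If it were, its first letter would be either the first letter of some $c_q$, the end of an interior run of 1s, or the last letter of some $c_q$. The first two cases make $v$ even. In the third, the future at $j$ begins with $1010$ or $1110$. This proves the claim. Since the future at $j$ begins with $10$, it follows from $(*)$ that
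$$v\text{ ends with }011B_l.\tag{3}$$
The next letter $s_{t-1}$ is $0$. Otherwise Lemma 2, applied at the start of this $B_l$ and at $t$, would contradict $s\in X'$.

Now cut instead at the start of this $B_l$, again with the letter $0$. This moves the cut by at most $K$. Suppose this cut also fails, in $D_a$. Statement (3) applies to the new word $v$, so that word contains $01110$ and must extend beyond $B_l010$.

By $(*)$, the joint at $t$ then corresponds to a joint of $T_a$ with middle letter $0$. The depth of $T_a$ at that joint lies between the old and new depths at $t$, namely $\hat B_l110\cdots$ and $\hat B_l0^\infty$. These two have the same slope. By Lemma 6, the word $c_q$ preceding that joint of $T_a$ is the last word of $B_l$. The $q_k$ are distinct, so $a=l$ and the middle letter is $1$. This is a contradiction.

### Stars

Put $q=m/n$, $a_k=\lfloor k/q\rfloor$ and $\kappa=\kappa_1$. A sequence with 0s arbitrarily far to the left parses uniquely, from left to right, into blocks $0$, $10$ and $11$. Call the last two *pairs*.

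The depth at time $t+2$ exceeds $1^\infty$ exactly when a pair starts at $t$. So the pruning rule says that the future after each pair is at most $\kappa$. If that future equals $\kappa$, the following pairs start at distances $a_1,\dots,a_m$, and all but the last are $11$.

**(A)** Take the $k$-th of these following pairs, with $k<m$. The pairs after it lie at distances $a_{k+l}-a_k\ge a_l$, and the inequality is strict for $l=m-k$. At the first strict inequality, the future has $0$ where $\kappa$ has $1$, after an even common prefix. So it is smaller than $\kappa$. After the $m$-th pair the future is $0^\infty$.

**(B)** Suppose $u<1^\infty$ is eventually $0$ and $110^\infty\in I(u)$. We show that $u<\delta_2=wC$. The point with past $u$ and future $110^\infty$ has a pair starting at $0$, because $u$ begins with an even number of 1s. Let its pairs start at $0=-d_0>-d_1>\cdots$.

We claim that $d_l\ge a_l$. Apply the pruning rule to the pair at $-d_l$. At the first $k\le\min(l,m)$ with $d_l-d_{l-k}\ne a_k$, if there is one, we must have $d_l-d_{l-k}>a_k$. Indeed, an early pair makes the future exceed $\kappa$, as does a $10$ in place of $11$.

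Since $a_m=m/q$, either $d_l=a_l$ or $d_l-d_{l-k}\ge k/q$ for some $1\le k\le l$. In the latter case, induction gives
$$d_l\ge k/q+a_{l-k}>l/q-1,$$
which proves the claim.

Number the letters of $u$ and $wC$ from $1$. The 1s of $wC$ are at $a_l-1,a_l$ for $0<l<m$, and $C$ is at $n-2$. The $l$-th pair occupies positions $d_l-1,d_l$ of $u$, in reverse. Take the first $0<l<m$ for which that pair is absent, has $d_l>a_l$, or is $10$. Then $u$ has $0$ at position $a_l-1$, after an even common prefix, so $u<wC$. If there is no such $l$, the claim for $l=m$ shows that $u$ begins with $w0$. Again $u<wC$.

**(C)** A point of $X'$ has 0s arbitrarily far to the left. Replace everything before such a $0$ by 0s. This deletes the earlier pairs and leaves the later pairs and their futures unchanged, so the result lies in $X$.

This completes the proof of the Theorem. ∎

## 5. The image cannot be all of $X$

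**Proposition.** *For the empty decoration, which is the star $q=1/3$, there is no finite-to-one semiconjugacy from $\mathcal C$ onto $X$.*

*Proof.* Here $X'$ consists of the concatenations of $0$, $100$ and $110$. So every non-empty open subset of $X'$ contains infinitely many periodic points.

Let $O=\{s\in X: s_{-1}s_0s_1=111\}$. This set is open in $X$. It is uncountable, since it contains ${}^\infty1\cdot110$ followed by any such concatenation. By Lemma 2, all its points have past $1^\infty$.

Suppose $\phi:\mathcal C\to X$ were such a semiconjugacy. Then $\phi^{-1}O$ is open and uncountable, and it contains only finitely many periodic points. Each of its points is backward asymptotic to a periodic orbit in the finite fibre over the fixed point $T_1$. Their paths therefore have only countably many pasts. By the proof of Lemma 1, $\phi^{-1}O$ lies on countably many leaves of $\Lambda_+$.

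Each leaf has only countably many gaps, so $\phi^{-1}O$ contains a one-point fibre of $\iota$. By compactness, it contains the $\iota$-preimage of a non-empty open subset of $X'$. It therefore contains infinitely many periodic points, a contradiction. ∎
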